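\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scal}[1]{\langle #1\rangle}

\title[A second moment approach to Fuglede's conjecture in $\ZZ_p^3$]{A second moment approach\\ to Fuglede's conjecture in $\ZZ_p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Malikiosis that no
$A\subseteq\ZZ_p^3$ with $p^2-p\sqrt p+\sqrt p<\abs A<p^2$ is spectral. One application of
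the Cauchy--Schwarz inequality replaces both linear programming and the theory of blocking
sets, and the argument extends to $\ZZ_p^d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1974, Fuglede \cite{Fuglede} proposed a geometric description of the domains that carry
an orthogonal Fourier basis.

\begin{conj}
A set $\Omega\subseteq\RR^d$ of finite positive measure tiles $\RR^d$ by translations if and
only if some family of exponentials $e^{2\pi i\scal{\lambda,x}}$ is an orthogonal basis of
$L^2(\Omega)$.
\end{conj}

Both implications are now known to fail for $d\geq3$ \cite{Tao,KM,FMM}, and a recent
preprint of Zhang \cite{Zhang} gives counterexamples for $d=2$. These constructions start
in finite Abelian groups, where the question has become a subject of its own.

A nonempty subset $A$ of a finite Abelian group $G$ is a \emph{tile} if some of its
translates partition $G$. It is \emph{spectral} if there is a set $B$ of characters of $G$
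whose restrictions to $A$ form an orthogonal basis of $\CC^A$. Then $\abs B=\abs A$; we call
$B$ a \emph{spectrum} of $A$, and $(A,B)$ a \emph{spectral pair}. For $G=\ZZ_p^d$ with $p$
prime, the following results frame our problem.
\begin{enumerate}
\item Tiles and spectral sets coincide for $d\leq2$ \cite{IMP}.
\item For $d\geq4$ and $p$ odd, some spectral sets are not tiles \cite{FS,Mattheus}.
\item For $d=3$, every tile is spectral, and a spectral set that is not a tile must have
$kp$ elements with $1<k<p$ \cite{Aten}.
\item For $d=3$, such a set does not exist if $p\leq7$, or if $k\geq p-2$ \cite{FMV}.
\end{enumerate}
Malikiosis \cite{Mal} excluded roughly the $\sqrt p$ largest values of $k$.

\begin{thm}[Malikiosis]\label{mainthm}
Let $p$ be a prime. No set $A\subseteq\ZZ_p^3$ with
$p^2-p\sqrt p+\sqrt p<\abs A<p^2$ is spectral.
\end{thm}

The proof in \cite{Mal}, the only earlier one we know, views the support of $\wh\one_A$ as a
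blocking set in the projective plane of order $p$. It extracts a minimal blocking subset,
builds from it a witness function for Delsarte's linear programming bound, and concludes
with the Bruen--Thas theorem \cite{BT} that a minimal blocking set has at most
$p\sqrt p+1$ points.

The proof below needs none of these steps, nor the fact that $p$ divides $\abs A$. By the
pigeonhole principle, a plane contains at most $p$ points of $A$ or of its spectrum $B$.
This bounds the Fourier coefficients of both sets, on average along each line through the
origin. We then form one function from the differences of $A$ and the Fourier coefficients
of $B$, and compare its first and second moments. Nothing is assumed beyond Fourier
inversion, Plancherel's identity, the Cauchy--Schwarz inequality, and the fact that the
primitive $p$-th roots of unity are Galois conjugate.

The preparatory facts are not new. Proposition~\ref{prop:basic} is standard
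\cite{IMP,Aten}, and Proposition~\ref{prop:plane} is essentially \cite[Corollary~2]{FMV}.
Averaging over dilations appears in \cite{Mal} and in the work of Kiss, Matolcsi, Matolcsi
and Somlai \cite[Section~2]{KMMS}, who study the same averaged functions and prove that
their supports are disjoint away from the origin. Our contribution is to combine these facts
through the moment comparison of Section~\ref{sec:proof}. That comparison is related to the
variance and eigenvalue arguments used to bound minimal blocking sets (see \cite{BMS}), but
it is applied to the spectral pair itself.

Section~\ref{sec:spectral} proves the two facts about spectral sets, and
Section~\ref{sec:balanced} introduces the averaged functions. Theorem~\ref{mainthm} is
proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} treats other dimensions and
the limits of the method.

\section{Spectral sets in \texorpdfstring{$\ZZ_p^3$}{Zp3}}\label{sec:spectral}

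Write $\zeta=e^{2\pi i/p}$, $\ZZ_p^*=\ZZ_p\setminus\{0\}$ and
$\scal{x,y}=x_1y_1+x_2y_2+x_3y_3$. We identify $x\in\ZZ_p^3$ with the character
$y\mapsto\zeta^{\scal{x,y}}$, so that spectra are subsets of $\ZZ_p^3$. The Fourier
transform of $g:\ZZ_p^3\to\CC$ is $\wh g(x)=\sum_y g(y)\zeta^{-\scal{x,y}}$. Fourier
inversion at the origin and Plancherel's identity read
\begin{equation}\label{eq:fourier}
\sum_x\wh g(x)=p^3g(0),\qquad \sum_x\abs{\wh g(x)}^2=p^3\sum_x\abs{g(x)}^2 .
\end{equation}

\begin{prop}\label{prop:basic}
Let $(A,B)$ be a spectral pair. Then $(B,A)$ is a spectral pair, and
$\wh\one_B(\lambda(a-a'))=0$ for all distinct $a,a'\in A$ and all $\lambda\in\ZZ_p^*$.
\end{prop}

\begin{proof}
The square matrix $(\zeta^{\scal{a,b}})_{a\in A,\,b\in B}$ has orthogonal columns of equal
length, so its rows are orthogonal too. This says that $(B,A)$ is a spectral pair, and that
$\wh\one_B(a-a')=0$ for $a\neq a'$. Now apply the automorphism
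$\zeta\mapsto\zeta^\lambda$ of $\QQ(\zeta)$.
\end{proof}

\begin{prop}\label{prop:plane}
If $A$ is spectral and $\abs A<p^2$, then every affine plane contains at most $p$ points
of $A$.
\end{prop}

\begin{proof}
Let $B$ be a spectrum, and suppose that a coset of a two-dimensional subspace $H$ contains
more than $p$ points of $A$. For each nonzero $y\in H$, this coset is a union of $p$ lines
parallel to $y$, and one of them contains two points of $A$. Hence $\wh\one_B(y)=0$ by
Proposition~\ref{prop:basic}. The $p^2$ characters in $H$ are therefore pairwise orthogonal
on $B$, which is impossible since $\abs B<p^2$.
\end{proof}

\section{Balanced functions}\label{sec:balanced}

Fix a spectral pair $(A,B)$ with $\abs A=\abs B=n<p^2$, and put
\[
s=p^{3/2},\qquad \mu=\frac{p^2-n}{p-1}.
\]
We count the differences of $A$ up to dilation by
\[
r_A(y)=\frac{\#\{(\lambda,a,a')\in\ZZ_p^*\times A\times A:\ \lambda(a-a')=y\}}{n(p-1)},
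\]
and denote the Fourier transform of $r_A$ by $f_A$. Thus
\begin{equation}\label{eq:f}
n(p-1)f_A(x)=\sum_{a,a'\in A}\ \sum_{\lambda\in\ZZ_p^*}\zeta^{-\lambda\scal{x,a-a'}}
=\sum_{\lambda\in\ZZ_p^*}\abs{\wh\one_A(\lambda x)}^2 .
\end{equation}
Define $r_B$ and $f_B$ likewise. In the terminology of \cite{Mal} these functions are
\emph{balanced}, that is, invariant under dilations. Clearly $r_A(0)=1$ and
$f_A(0)=\sum_y r_A(y)=n$. Separating the origin in this sum and in \eqref{eq:fourier}, we get
\begin{equation}\label{eq:sums}
\sum_{x\neq0}r_A(x)=n-1,\qquad
\sum_{x\neq0}f_A(x)=s^2-n,\qquad
s^2\sum_{x\neq0}r_A(x)^2=n^2-s^2+\sum_{x\neq0}f_A(x)^2,
\end{equation}
and the same holds for $B$.

\begin{lemma}\label{lem:pointwise}
For every $x\neq0$,
\[
r_A(x)f_B(x)=0,\qquad 0\leq f_A(x)\leq\mu,\qquad 0\leq f_B(x)\leq\mu .
\]
\end{lemma}

\begin{proof}
If $r_A(x)\neq0$, then $x$ is a nonzero multiple of some $a-a'$ with $a\neq a'$, so
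$f_B(x)=0$ by Proposition~\ref{prop:basic} and \eqref{eq:f} for $B$.

The right side of \eqref{eq:f} shows that $f_A\geq0$. In the double sum, the sum over
$\lambda$ is $p-1$ if $\scal{x,a}=\scal{x,a'}$, and $-1$ otherwise. For each $a$, the first
case occurs for at most $p$ points $a'$, by Proposition~\ref{prop:plane}. Hence
$n(p-1)f_A(x)\leq p\cdot np-n^2$, which is $f_A(x)\leq\mu$. Since $(B,A)$ is also a spectral
pair, the same bounds hold for $f_B$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

Suppose that $A$ is spectral and $n=\abs A<p^2$. With the notation of
Section~\ref{sec:balanced}, consider
\[
w=s\,r_A+f_B .
\]
By \eqref{eq:sums},
\[
\sum_{x\neq0}w(x)=s(n-1)+s^2-n=(s-1)(s+n).
\]
By Lemma~\ref{lem:pointwise}, away from the origin the cross term in $w^2$ vanishes, and
$f_A^2+f_B^2\leq\mu(f_A+f_B)$. So \eqref{eq:sums} also gives
\[
\sum_{x\neq0}w(x)^2=n^2-s^2+\sum_{x\neq0}\bigl(f_A(x)^2+f_B(x)^2\bigr)
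\leq n^2-s^2+2\mu(s^2-n).
\]
Each sum has $s^2-1$ terms, so the Cauchy--Schwarz inequality yields
\[
2\mu(s^2-n)\geq\frac{(s-1)^2(s+n)^2}{s^2-1}-(n^2-s^2)=\frac{2(s^2-n)(s+n)}{s+1}.
\]
As $n<s^2$, we conclude that
\begin{equation}\label{eq:key}
(s+1)\mu\geq s+n .
\end{equation}
Substituting $n=p^2-(p-1)\mu$ turns this into $(s+p)\mu\geq s+p^2=\sqrt p\,(s+p)$.
Therefore $\mu\geq\sqrt p$, that is, $n\leq p^2-p\sqrt p+\sqrt p$. \qed

\section{Conclusion}\label{sec:conclusion}

Since no result from plane geometry was used, the argument applies in other dimensions.

\begin{thm}\label{thm:general}
Let $p$ be a prime and $d\geq2$. No set $A\subseteq\ZZ_p^d$ with
\[
p^{d-1}-p^{d/2}+p^{d/2-1}<\abs A<p^{d-1}
\]
is spectral.
\end{thm}

\begin{proof}
Let $A$ be spectral with $n=\abs A<p^{d-1}$. Proposition~\ref{prop:basic} is unchanged, and
\eqref{eq:fourier} holds with $p^d$ in place of $p^3$. An affine hyperplane is a union of
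$p^{d-2}$ lines in any one of its directions, so the proof of Proposition~\ref{prop:plane}
shows that it contains at most $p^{d-2}$ points of $A$, and likewise of a spectrum. Hence
\eqref{eq:sums} and Lemma~\ref{lem:pointwise} hold with $s=p^{d/2}$ and
$\mu=(p^{d-1}-n)/(p-1)$, and \eqref{eq:key} follows as before. It now reads
$(s+p)\mu\geq s+p^{d-1}=p^{d/2-1}(s+p)$, so $n\leq p^{d-1}-(p-1)p^{d/2-1}$.
\end{proof}

For $d=2$ this recovers the fact from \cite{IMP} that a spectral set with fewer than $p$
points is a singleton. We are not aware of an earlier statement for $d\geq4$.

For $d=3$ we obtain exactly the range of \cite{Mal}, and we make no progress on the
remaining sizes $kp$. The method has a definite limit here. The example in
\cite[Section~3]{KMMS}, built on a triangle in the projective plane, gives after
normalization functions satisfying \eqref{eq:sums} and Lemma~\ref{lem:pointwise} with
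$n=p^2(2p-3)/(3p-4)$. An argument that uses only these properties, and treats $n$ as a real
parameter, therefore cannot lower the threshold below about $\frac23p^2$. To reach small
values of $k$, one has to use more of the fact that the functions come from sets.

\end{document}
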